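# Affinisations of simple Hilbert–Lie algebras with arbitrary twists: standard forms and classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marquis and Neeb proved that an affinisation of a simple Hilbert–Lie algebra, twisted by an automorphism of finite order and slanted by a diagonal derivation, is isomorphic to a slanted standard affinisation. We remove both hypotheses: the conclusion holds if and only if the continuous spectral subspace of the monodromy is separable. In particular it always holds for separable Hilbert–Lie algebras. We then classify all affinisations up to abstract isomorphism, and their splitting Cartan subalgebras up to conjugacy.

## 1. Introduction

### 1.1. Previous results and what is new

Let $\mathfrak k$ be an infinite-dimensional simple Hilbert–Lie algebra. Neeb [N] showed that the twisted loop algebras over such algebras fall into four classes, and studied the seven *standard* affinisations (double extensions).

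To my knowledge, the strongest isomorphism theorem for the affinisations themselves is that of Marquis and Neeb [MN, Theorem A], applied in [MN2]. If the twist has finite order and the slant is diagonal, it gives an explicit isomorphism onto a slanted standard affinisation that fixes a Cartan subalgebra pointwise. It does not decide when two affinisations are isomorphic.

This paper proves three new results.

* Theorem A replaces the hypotheses of [MN] by a necessary and sufficient condition. It applies to every Cartan subalgebra that has a root decomposition.
* Theorem B gives complete isomorphism invariants, with no continuity assumption on isomorphisms.
* Theorem C classifies these Cartan subalgebras up to conjugacy.

Theorems B and C are new even for the algebras considered in [MN].

Several methods have precedents. For finite-dimensional $\mathfrak k$, Heintze and Groß [HG] described all isomorphisms of smooth affine algebras, and Proposition 3.2 is an infinite-rank analogue. Centroids are used as in the algebraic theory [P], and monodromy as in [PS, §4.3]. Neeb and Russo [NR] applied the Weyl–von Neumann theorem to one-parameter automorphism groups of Hilbert–Lie groups. Section 5 uses ideas of Hoffman–Wielandt [HW] and Révész [R]. For conjugacy theorems in algebraic settings, see [PK] and [S].

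### 1.2. Affinisations

Let $H$ be an infinite-dimensional Hilbert space over $\mathbb K\in\{\mathbb R,\mathbb C,\mathbb H\}$, not necessarily separable. Let $\mathfrak u(H)$ denote the bounded skew-adjoint operators and $\mathfrak k=\mathfrak u_2(H)$ the Hilbert–Schmidt ones, with $\langle x,y\rangle=-\operatorname{tr}_{\mathbb R}(xy)$. Every infinite-dimensional simple Hilbert–Lie algebra is isomorphic to some $\mathfrak u_2(H)$.

Write $\pi_W(x)=WxW^{-1}$. Let $Z$ be the unit circle if $\mathbb K=\mathbb C$, and $\{\pm1\}$ otherwise. We use the following known fact ([N, Theorem 1.15], [NR, §§2.1–2.2], [MN, §2.4]).

**(F)** *If $\phi:\mathfrak u_2(H)\to\mathfrak u_2(H')$ is an isomorphism of topological Lie algebras, then the ground fields agree and $\phi=\pi_W$. Here $W$ is unitary or, over $\mathbb C$, possibly antiunitary, and it is unique up to a factor in $Z$.*

A *twist* is a unitary operator $A$ on $H$, or an antiunitary one if $\mathbb K=\mathbb C$. Its *kind* is $\mathbb K$ in the first case and $\overline{\mathbb C}$ in the second. We attach to $A$ a complex Hilbert space $V$ and a unitary operator $T=T_A$ on $V$. Except in kind $\mathbb C$, we also attach an antiunitary operator $C$ commuting with $T$.

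| kind | $V$ | $T$ | $C$ | $C^2$ |
|---|---|---|---|---|
| $\mathbb C$ | $H$ | $A$ | | |
| $\mathbb H$ | $H$ as a complex space | $A$ | scalar multiplication by $j$ | $-1$ |
| $\mathbb R$ | $H_{\mathbb C}$ | $A_{\mathbb C}$ | complex conjugation | $1$ |
| $\overline{\mathbb C}$ | $H$ | $A^2$ | $A$ | $T$ |

The *continuous subspace* $V_c$ of $A$ is the orthogonal complement of the eigenvectors of $T$. We call $A$ *pure point* if $V_c=0$. This holds whenever $\pi_A$ has finite order. Put $\mathfrak k^A=\{x\in\mathfrak k:\pi_Ax=x\}$.

Give
$$L_A=\{\xi\in C^\infty(\mathbb R,\mathfrak k):\xi(t+1)=A^{-1}\xi(t)A\}$$
the $C^\infty$ topology and the form $\langle\xi,\eta\rangle=\int_0^1\langle\xi(t),\eta(t)\rangle\,dt$. A *slant* is a norm-smooth map $a:\mathbb R\to\mathfrak u(H)$ with $a(t+1)=A^{-1}a(t)A$. Put $D\xi=\xi'+[a,\xi]$. The *affinisation* is
$$\mathfrak g(A,a)=\mathbb Rc\oplus L_A\oplus\mathbb Rd,\qquad [\xi,\eta]_{\mathfrak g}=[\xi,\eta]+\langle D\xi,\eta\rangle c,\qquad [d,\xi]_{\mathfrak g}=D\xi,$$
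with $c$ central. We write $\mathfrak g(A)=\mathfrak g(A,0)$. The invariant form $\kappa$ extends $\langle\cdot,\cdot\rangle$, with $c,d$ isotropic and orthogonal to $L_A$, and $\kappa(c,d)=1$.

The *monodromy* of $\mathfrak g(A,a)$ is the twist
$$M=A\,g(1)^{-1},\qquad\text{where } g'=ga,\quad g(0)=1.$$

An *isomorphism* means an isomorphism of abstract real Lie algebras. It is *strong* if it is a homeomorphism and preserves $\kappa$. A *splitting Cartan subalgebra* of $\mathfrak g$ is a maximal abelian subalgebra whose joint eigenvectors span a dense subspace of $\mathfrak g_{\mathbb C}$.

### 1.3. Models

For each kind we define a metric space $X$ of angles, a subset $S\subset X$, *blocks* $b(\vartheta)$ acting on a space $P$, and *half blocks* $h(s)$ for $s\in S$. Below, $\sigma$ is coordinatewise conjugation and $I=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

| kind | $X$ | $S$ | $P$ | $\iota$ | $b(\vartheta)$ | $h(s)$ |
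|---|---|---|---|---|---|---|
| $\mathbb C$ | $\mathbb R/2\pi\mathbb Z$ | $\emptyset$ | $\mathbb C$ | $i$ | $e^{\vartheta\iota}$ | |
| $\mathbb H$ | $[0,\pi]$ | $\emptyset$ | $\mathbb H$ | $i$, acting on the left | $e^{\vartheta\iota}$ | |
| $\mathbb R$ | $[0,\pi]$ | $\{0,\pi\}$ | $\mathbb R^2$ | $I$ | $e^{\vartheta\iota}$ | $\cos s$ on $\mathbb R$ |
| $\overline{\mathbb C}$ | $[0,\pi]$ | $\{0\}$ | $\mathbb C^2$ | $I$ | $e^{\vartheta\iota/2}\sigma$ | $\sigma$ on $\mathbb C$ |

Note that $b(s)=h(s)\oplus h(s)$ for $s\in S$. For an infinite set $J$, a family $\theta\in X^J$ and a subset $Q\subset S$, define the *model*
$$N(\theta,Q)=\bigoplus_{j\in J}b(\theta_j)\oplus\bigoplus_{s\in Q}h(s).$$
A *diagonal* operator is one of the form $\bigoplus_j\lambda_j\iota\oplus0$ with $\lambda\in\ell^\infty(J,\mathbb R)$. Those with $\lambda\in\ell^2$ form an abelian subalgebra $\mathfrak t_J\subset\mathfrak k$. Put $\mathfrak h_J=\mathbb Rc\oplus\mathfrak t_J\oplus\mathbb Rd$.

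The *standard twist* $\Psi_Q$ is the model whose angles all equal the constant $\theta^0$ below.

| kind | $Q$ | $\theta^0$ | $\Psi_Q$ | root system |
|---|---|---|---|---|
| $\mathbb C$ | $\emptyset$ | $0$ | $1$ | $A_J^{(1)}$ |
| $\mathbb H$ | $\emptyset$ | $0$ | $1$ | $C_J^{(1)}$ |
| $\mathbb R$ | $\emptyset$ | $0$ | $1$ | $D_J^{(1)}$ |
| $\mathbb R$ | $\{s\}$ | $s$ | $\pm1$ | $B_J^{(1)}$ |
| $\mathbb R$ | $\{0,\pi\}$ | $0$ | hyperplane reflection | $B_J^{(2)}$ |
| $\overline{\mathbb C}$ | $\emptyset$ | $\pi$ | $\Psi_Q^2=-1$ | $C_J^{(2)}$ |
| $\overline{\mathbb C}$ | $\{0\}$ | $0$ | $\Psi_Q^2=1$ | $BC_J^{(2)}$ |

The algebras $\mathfrak g(\Psi_Q,\Lambda)$ with $\Lambda$ constant and diagonal are the *slanted standard affinisations* of [MN], with the period rescaled to $1$. (The slant must be bounded for the derivation to be defined on all of $\mathfrak k$.) In these algebras $\mathfrak h_J$ is a splitting Cartan subalgebra, by Fourier expansion, and its compact roots have the listed type [MN, §§3.4–3.5].

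### 1.4. Results

**Theorem A (standard forms).** *Let $\mathfrak g=\mathfrak g(A,a)$ be any affinisation, with monodromy $M$.*

1. *The following are equivalent, and they always hold if $H$ is separable:*
   * *(a) $\mathfrak g$ is isomorphic to a slanted standard affinisation;*
   * *(b) $\mathfrak g$ has a splitting Cartan subalgebra;*
   * *(c) the continuous subspace of $M$ is separable.*
2. *Every splitting Cartan subalgebra of $\mathfrak g$ is carried onto $\mathfrak h_J$ by a strong isomorphism onto a slanted standard affinisation. This isomorphism therefore identifies roots, coroots and Weyl groups.*
3. *Let $A$ be pure point and let $\mathfrak t$ be any maximal abelian subalgebra of $\mathfrak k^A$. After a unitary identification, $\mathfrak t=\mathfrak t_J$ and $A=\Psi_Qe^{-\Lambda}$ with $\Lambda$ diagonal. For every diagonal $\Lambda'$, the map $\xi(t)\mapsto e^{-t\Lambda}\xi(t)e^{t\Lambda}$ extends to a strong isomorphism*
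$$\mathfrak g(A,\Lambda')\to\mathfrak g(\Psi_Q,\Lambda+\Lambda')$$
*fixing $\mathfrak h_J$ pointwise. Conversely, if an isomorphism from $\mathfrak g(A)$ onto a slanted standard affinisation sends $d$ to $d$, then $A$ is pure point.*

The isomorphism theorem of [MN] is the finite-order case of the first assertion in (3). Condition (c) can fail: take $a=0$ and let $A$ be an uncountable direct sum of bilateral shifts.

The classification needs some more notation.

* $G$ is the identity component of the group of unitaries $u$ on $H$ with $u-1$ Hilbert–Schmidt. It is generated by the $e^x$, $x\in\mathfrak k$, and is normalised by all twists.
* For twists of the same kind, $A\approx B$ means that $A$ is unitarily equivalent to $Bu$ for some $u\in G$. This is an equivalence relation.
* $\Gamma$ is the group of isometries of $X$ preserving $S$. In kind $\mathbb C$, the isometry $\vartheta\mapsto\pm\vartheta+\beta$ acts on twists by $A\mapsto e^{i\beta}A^{\pm1}$. In kinds $\mathbb R$ and $\mathbb H$, the flip $\vartheta\mapsto\pi-\vartheta$ acts by $A\mapsto-A$. In kind $\overline{\mathbb C}$, the group $\Gamma$ is trivial.
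* $\theta\sim\theta'$ means that $\sum_j\operatorname{dist}(\theta_j,\theta'_{w(j)})^2<\infty$ for some bijection $w:J\to J'$.
* $E(\theta)$ is the set of points of $X$ all of whose neighbourhoods contain $\theta_j$ for infinitely many $j$.
* A *core* of $A$ is a separable infinite-dimensional summand $A_0$ in a decomposition $A=A_0\oplus A_1$ with $\operatorname{spec}T_{A_1}\subset\operatorname{spec}_{\rm ess}T_{A_0}$.

**Theorem B (classification).**

1. *Two affinisations with monodromies $M,M'$ are isomorphic if and only if $M,M'$ have the same kind and $\gamma M\approx M'$ for some $\gamma\in\Gamma$. They are then strongly isomorphic.*
2. *A twist with separable continuous subspace is $\approx$ to a model. For models of the same kind,*
$$N(\theta,Q)\approx N(\theta',Q')\iff\theta\sim\theta'\ \text{ and }\ Q\setminus E(\theta)=Q'\setminus E(\theta').$$
3. *Every twist has a core. Let $A,B$ be twists of the same kind with cores $A_0,B_0$. Then $A\approx B$ if and only if $A_0\approx B_0$ and $A,B$ become unitarily equivalent after a separable summand is removed from each.*

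Thus, in each kind, the algebras satisfying Theorem A(1) are classified by the $\Gamma$-orbit of the pair $([\theta]_\sim,\ Q\setminus E(\theta))$.

**Theorem C (Cartan subalgebras).** *Fix a kind.*

1. *The pairs $(\mathfrak g(N(\theta,Q)),\mathfrak h_J)$ and $(\mathfrak g(N(\theta',Q')),\mathfrak h_{J'})$ are isomorphic if and only if $\gamma\theta\sim\theta'$ and $\gamma Q=Q'$ for some $\gamma\in\Gamma$. They are then strongly isomorphic.*
2. *Up to automorphisms, $\mathfrak g(N(\theta,Q))$ has exactly $2^{|E(\theta)\cap S|}$ splitting Cartan subalgebras, with one exception. In kind $\mathbb R$, if $0,\pi\in E(\theta)$ and $\pi-\theta\sim\theta$, the number is $3$.*

## 2. Elementary isomorphisms

**Lemma 2.1.** *The following maps are strong isomorphisms.*

*(i) Let $g$ be a norm-smooth curve of unitaries with $g(t+1)=B^{-1}g(t)A$. Then*
$$\mathfrak g(A,a)\to\mathfrak g(B,\,gag^{-1}-g'g^{-1}),\qquad c\mapsto c,\quad\xi\mapsto g\xi g^{-1},\quad d\mapsto d.$$

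*(ii) For $\eta\in L_A$,*
$$\mathfrak g(A,a+\eta)\to\mathfrak g(A,a),\qquad c\mapsto c,\quad\xi\mapsto\xi-\langle\eta,\xi\rangle c,\quad d\mapsto d+\eta-\tfrac12\langle\eta,\eta\rangle c.$$

*(iii) The map $\mathfrak g(A)\to\mathfrak g(A^{-1})$ given by $c\mapsto-c$, $\xi(t)\mapsto\xi(-t)$, $d\mapsto-d$.*

*Proof.* All three are linear homeomorphisms preserving $\kappa$. Part (i) follows from $(g\xi g^{-1})'=g\xi'g^{-1}+[g'g^{-1},g\xi g^{-1}]$, and (iii) from the chain rule.

Call the map in (ii) $F$, and let $D=d/dt+\operatorname{ad}a$. By invariance of the form, $F([\xi,\zeta]_{\mathfrak g})$ and $[F\xi,F\zeta]_{\mathfrak g}$ both equal $[\xi,\zeta]+\langle D\xi,\zeta\rangle c$. Since $D$ is skew-symmetric, $F([d,\xi]_{\mathfrak g})$ and $[Fd,F\xi]_{\mathfrak g}$ both equal $D\xi+[\eta,\xi]+\langle D\eta,\xi\rangle c$. ∎

**Lemma 2.2.** *(i) There is a strong isomorphism $\mathfrak g(A,a)\to\mathfrak g(M)$ fixing $c$ and $d$.*

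*(ii) If $\gamma A\approx B$, then $\mathfrak g(A)$ and $\mathfrak g(B)$ are strongly isomorphic.*

*Proof.* (i) Let $g'=ga$ and $g(0)=1$. Both $g(t+1)$ and $M^{-1}g(t)A$ solve $y'=y\,a(t+1)$ with $y(0)=g(1)$. They are therefore equal, and Lemma 2.1(i) applies.

(ii) Unitary equivalence, factors in $Z$ and inversion preserve the strong isomorphism class. It remains to compare $A$ with $Ae^x$ for $x\in\mathfrak k$. Choose $\beta\in C_c^\infty((0,1))$ with integral $1$, and let $\eta\in L_A$ equal $-\beta(t)x$ on $[0,1]$. Then $\mathfrak g(A,\eta)$ has monodromy $Ae^x$. Apply (i) and Lemma 2.1(ii). ∎

## 3. The form of an abstract isomorphism

The *centroid* of a Lie algebra consists of the linear maps $\chi$ with $\chi[x,y]=[\chi x,y]=[x,\chi y]$. Recall that $\mathfrak k$ has trivial centre and no nontrivial closed ideals.

**Lemma 3.1.** *The centroid of $\mathfrak k$ is $\mathbb R$. Every isomorphism $\phi:\mathfrak u_2(H)\to\mathfrak u_2(H')$ is continuous.*

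*Proof.* Let $\chi$ lie in the centroid. If $x_n\to0$ and $\chi x_n\to z$, then $[z,y]=\lim[x_n,\chi y]=0$ for all $y$, so $z=0$. By the closed graph theorem, $\chi$ is bounded. Moreover
$$\langle\chi[x,y],z\rangle=\langle x,[\chi y,z]\rangle=\langle x,[y,\chi z]\rangle=\langle[x,y],\chi z\rangle .$$
Commutators span a dense subspace, so $\chi$ is self-adjoint. Its spectral subspaces are closed ideals, so $\chi$ is scalar.

Each $\operatorname{ad}x$ is bounded and skew-adjoint on $\mathfrak k_{\mathbb C}$, so its norm equals its spectral radius. Its spectrum is the set of $\lambda$ for which $\operatorname{ad}x-\lambda$ is not bijective, which is an algebraic invariant. Hence
$$\|\operatorname{ad}\phi x\|=\|\operatorname{ad}x\|\le2\|x\|.$$
If $x_n\to0$ and $\phi x_n\to y$, it follows that $\operatorname{ad}y=0$, so $y=0$. Thus $\phi$ has closed graph. ∎

**Proposition 3.2.** *Let $\Phi:\mathfrak g(A)\to\mathfrak g(B)$ be an isomorphism. Then $\Phi(\mathbb Rc)=\mathbb Rc$, and modulo $\mathbb Rc$,*
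$$\Phi(d)=\epsilon d+\eta,\qquad\Phi(\xi)(t)=\pi_{u(t)W}\big(\xi(\epsilon t+t_0)\big).$$
*Here $\epsilon=\pm1$, $t_0\in\mathbb R$, $\eta\in L_B$, $W$ is as in (F), and $u:\mathbb R\to G$ solves $u'=-\epsilon\eta u$ with $u(0)=1$. Moreover, for some $z\in Z$,*
$$zWA^\epsilon W^{-1}=Bu(1).\tag{3.1}$$

*Proof.* We repeatedly use the fact that, for any $t$ and any $x\in\mathfrak k$, some $\xi\in L_A$ equals $x$ near $t$.

*Step 1: the centre.* Let $\bar{\mathfrak g}=\mathfrak g(A)/\mathbb Rc=L_A\rtimes\mathbb Rd$. Suppose $\lambda d+\zeta\in\bar{\mathfrak g}$ centralises $L_A$. Testing on loops that are constant near a given point gives $\zeta=0$, and then $\lambda=0$. In particular the centre of $\mathfrak g(A)$ is $\mathbb Rc$. So $\Phi$ descends to the quotients, where we work from now on.

*Step 2: $\Phi(L_A)=L_B$.* Call $x\in\bar{\mathfrak g}$ *local* if $\operatorname{ad}x\circ\operatorname{ad}y=0$ for some nonzero $y\in\bar{\mathfrak g}$. A loop vanishing on an open interval is local: take for $y$ a loop supported in the integer translates of that interval. By a partition of unity, loops vanishing on an open interval span $L_A$.

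Suppose that $x\notin L_A$ and $\operatorname{ad}x\circ\operatorname{ad}y=0$. If $\zeta\in L_A$ vanishes on an open interval, so does $[y,\zeta]$. This loop solves the first-order linear differential equation $[x,\cdot\,]=0$, so it is zero. Hence $y$ centralises $L_A$, and $y=0$ by Step 1.

Thus $L_A$ is the span of the local elements. It follows that $\Phi(L_A)=L_B$ and $\Phi(d)=\epsilon d+\eta$ with $\epsilon\in\mathbb R^\times$. Consequently
$$\Phi(\xi')=\epsilon\,\Phi(\xi)'+[\eta,\Phi(\xi)].\tag{3.2}$$

*Step 3: the centroid.* Let $\chi$ lie in the centroid of $L_A$. If $\xi(t)=0$, then
$$[(\chi\xi)(t),\zeta(t)]=[\xi(t),(\chi\zeta)(t)]=0$$
for all $\zeta$, so $(\chi\xi)(t)=0$. Thus $\chi$ induces an element of the centroid of $\mathfrak k$ at each $t$. By Lemma 3.1, $\chi$ is multiplication by a function, which is necessarily smooth and periodic.

So the centroid of $L_A$ is $C^\infty(\mathbb R/\mathbb Z)$, and $\Phi$ induces an automorphism of this real algebra. Its characters are the point evaluations, so the automorphism is composition with a diffeomorphism of the circle. Lifting that diffeomorphism to $f:\mathbb R\to\mathbb R$, we obtain
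$$\Phi(p\xi)=(p\circ f)\,\Phi(\xi)\qquad(p\in C^\infty(\mathbb R/\mathbb Z)).$$
Substituting $p\xi$ in (3.2) gives $p'\circ f=\epsilon(p\circ f)'$, so $\epsilon f'=1$. Since $f(t+1)=f(t)\pm1$, we get $\epsilon=\pm1$ and $f(t)=\epsilon t+t_0$.

*Step 4: the fibres.* Let $\mathfrak m_t$ be the ideal of periodic functions vanishing at $t$. By Hadamard's lemma and a cutoff, the kernel of evaluation at $t$ is $\mathfrak m_tL_A$. Since $\Phi(\mathfrak m_{f(t)}L_A)=\mathfrak m_tL_B$, there are Lie algebra isomorphisms $\phi_t$ with
$$\Phi(\xi)(t)=\phi_t\big(\xi(f(t))\big).$$
By Lemma 3.1 and (F), $\phi_0=\pi_W$ for some $W$.

Take $\xi$ equal to $x$ near $f(t)$. This shows that $t\mapsto\phi_tx$ is smooth, and (3.2) gives $(\phi_tx)'=[-\epsilon\eta(t),\phi_tx]$. Hence $\phi_t=\pi_{u(t)W}$. The curve $u$ lies in $G$ because $\eta$ is a smooth curve in $\mathfrak k$.

Finally, the condition $\Phi(\xi)(1)=\pi_B^{-1}\Phi(\xi)(0)$ reads $\phi_1\pi_A^{-\epsilon}=\pi_B^{-1}\phi_0$. This is (3.1). ∎

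## 4. Normal forms: proofs of Theorems A and B(1)

Suppose the kind is not $\mathbb C$. Then $A$ and the pair $(T,C)$ determine each other. Let $V_+$ be the spectral subspace of $T$ for the open upper half circle. Then
$$V=V_+\oplus CV_+\oplus\ker(T-1)\oplus\ker(T+1).\tag{4.1}$$

**Recognising a block.** Suppose that $e,Ce$ are orthonormal and $Te=e^{i\vartheta}e$. Define $\iota$ on their span by $\iota e=ie$ and $\iota Ce=-iCe$. This plane gives a copy of $(P,b(\vartheta),\iota)$. Indeed, the matrices of $T$, $C$ and $\iota$ in this basis depend only on $e^{i\vartheta}$ and the kind, and the block itself has such a basis.

Replacing $e$ by $Ce$ changes $(\vartheta,\iota)$ into $(-\vartheta,-\iota)$. Any real angle can therefore be reduced into $X$ by a unitary that preserves $\mathbb R\iota$. This has two consequences, which are immediate in kind $\mathbb C$.

* The twist $\gamma N(\theta,Q)$ is unitarily equivalent to $N(\gamma\theta,\gamma Q)$, by a unitary normalising $\mathfrak t_J$.
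* Every model has the form $\Psi_Qe^{-\Lambda}$ with $\Lambda$ diagonal. Conversely, every such operator is unitarily equivalent to a model, by a unitary normalising $\mathfrak t_J$.

Applying Lemma 2.1(i) with $g(t)=e^{-t\Lambda}$, we conclude:

**(4.2)** *Up to strong isomorphism, the pairs $(\mathfrak g(\Psi_Q,\Lambda),\mathfrak h_J)$ are exactly the pairs $(\mathfrak g(N(\theta,Q)),\mathfrak h_J)$.*

The next two lemmas also hold for finite-dimensional $H$, with $J$ finite. The antiunitary case of the first refines Wigner's normal form [W]; compare [MN, Proposition 5.1].

**Lemma 4.1.** *If $A$ is pure point and $\mathfrak t$ is maximal abelian in $\mathfrak k^A$, then $(A,\mathfrak t)$ is unitarily equivalent to some $(N(\theta,Q),\mathfrak t_J)$.*

*Proof.* The elements of $\mathfrak t$ are commuting compact normal operators that preserve the eigenspaces of $T$. Hence $V$ is the orthogonal sum of the spaces
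$$V_{z,\alpha}=\{v:Tv=zv,\ xv=i\alpha(x)v\text{ for all }x\in\mathfrak t\},$$
where $\alpha$ runs over real linear functionals. In kind $\mathbb C$, an orthonormal basis of joint eigenvectors gives a decomposition into blocks.

In the other kinds, $CV_{z,\alpha}=V_{\bar z,-\alpha}$. If $(z,\alpha)\ne(\bar z,-\alpha)$, select one of the two spaces, with $\operatorname{Im}z\ge0$, and choose an orthonormal basis of it. Each basis vector $e$ gives a block spanned by $e$ and $Ce$, on which $x\in\mathfrak t$ acts as $\alpha(x)\iota$.

On the remaining spaces $V_{\pm1,0}$, the algebra $\mathfrak t$ acts as zero and $C^2$ is $1$ or $-1$.

* If $C^2=-1$, then $e\perp Ce$ for every $e$. By Zorn's lemma the space is a sum of blocks.
* The case $C^2=1$ occurs exactly for $z=e^{is}$ with $s\in S$. An orthonormal basis of $C$-fixed vectors then splits the space into copies of $h(s)$. Pair these into blocks, leaving at most one over.

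We obtain $A=N(\theta,Q)$ with $\mathfrak t\subset\mathfrak t_J\subset\mathfrak k^A$. Maximality gives $\mathfrak t=\mathfrak t_J$. ∎

**Lemma 4.2.** *A twist $A$ is $\approx$ to a model if and only if $V_c$ is separable.*

*Proof.* Suppose $Au$ is pure point, with $u\in G$. The range of $u-1$ is separable, so it lies in a separable closed subspace $H_0$ with $AH_0=H_0$. The subspace $H_0^\perp$ reduces both $A$ and $Au$, and they agree there. So $A$ is pure point on $H_0^\perp$, and $V_c$ is separable.

Conversely, let $V_c$ be separable. Put $K=V_c$ in kind $\mathbb C$. Otherwise put $K=V_c\cap V_+$, so that $V_c=K\oplus CK$. Write $T|_K=e^{iY}$ with $Y$ bounded and self-adjoint.

The Weyl–von Neumann theorem [K, Theorem X.2.1] states that a self-adjoint operator on a separable complex Hilbert space differs by a self-adjoint Hilbert–Schmidt operator from one with an orthonormal eigenbasis. Let $Y_0$ be such a perturbation of $Y$. By Duhamel's formula, $e^{-iY}e^{iY_0}-1$ is Hilbert–Schmidt. Taking principal logarithms of eigenvalues, we can write $e^{-iY}e^{iY_0}=e^y$ with $y\in\mathfrak u_2(K)$.

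Define $x\in\mathfrak k$ as follows.

* In kinds $\mathbb C$ and $\overline{\mathbb C}$, let $x=y$ on $K$ and $x=0$ on $K^\perp$.
* In kinds $\mathbb R$ and $\mathbb H$, let $x=y\oplus CyC^{-1}$ on $V_c$ and $x=0$ on $V_c^\perp$. This commutes with $C$, so it lies in $\mathfrak k$.

Let $T',C'$ be attached to $Ae^x$. In every kind, $T'=T$ on $V_c^\perp$ and $T'|_K=e^{iY}e^y=e^{iY_0}$. In kind $\overline{\mathbb C}$ this holds because $e^x=1$ on $AK$, so that $(Ae^x)^2=A^2e^y$ on $K$.

Outside kind $\mathbb C$, the operator $C'$ maps $K$ onto $CK$ and commutes with $T'$, so $T'$ also has an eigenbasis on $CK$. Thus $Ae^x$ is pure point, and Lemma 4.1 applies. ∎

**Lemma 4.3.** *Let $z\in Z$, $\epsilon=\pm1$, and let $W$ be as in (F). Then $zWA^\epsilon W^{-1}$ is unitarily equivalent to $\gamma A$ for some $\gamma\in\Gamma$. In kinds $\mathbb R$ and $\mathbb H$, one can take $\gamma$ to be the identity if $z=1$ and the flip if $z=-1$.*

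*Proof.* Represent $T$ as a multiplication operator. This shows that every antiunitary conjugate of $T$ is unitarily equivalent to $T^{-1}$, which settles kind $\mathbb C$.

In each of the other kinds, $T$ determines $(T,C)$ up to unitary equivalence. To see this, let a unitary $U$ intertwine $T$ with $T'$, and use (4.1). Take $U$ on $V_+$ and $C'UC^{-1}$ on $CV_+$. On $\ker(T\mp1)$, the operator $C$ has a prescribed square $\pm1$, so it is determined by the dimension, as in the proof of Lemma 4.1.

Since $T=CTC^{-1}$, the operators $T$, $T^{-1}$ and their antiunitary conjugates are all unitarily equivalent. Hence $WA^\epsilon W^{-1}$ is unitarily equivalent to $A$. In kind $\overline{\mathbb C}$, the factor $z$ does not change $T$. ∎

**Proof of Theorem B(1).** By Lemma 2.2(i), we may assume that the algebras are $\mathfrak g(M)$ and $\mathfrak g(M')$. An isomorphism gives $\gamma M\approx M'$, by (3.1) and Lemma 4.3. The converse, with a strong isomorphism, is Lemma 2.2(ii). ∎

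**Proof of Theorem A.** (3) The first assertion follows from Lemma 4.1 and from Lemma 2.1(i) with $g(t)=e^{-t\Lambda}$.

For the converse, compose the given isomorphism with that of Lemma 2.2(i). This gives an isomorphism $\mathfrak g(A)\to\mathfrak g(B)$ sending $d$ to $d$, where $B=\Psi_Qe^{-\Lambda}$ is pure point. In Proposition 3.2 we then have $\eta=0$ and $u=1$. By (3.1), $A$ is pure point.

(2) Let $\mathfrak h$ be a splitting Cartan subalgebra. It contains $c$, and its zero weight space is $\mathfrak h_{\mathbb C}$. All other weight spaces lie in the closed hyperplane $(\mathbb Rc\oplus L_A)_{\mathbb C}$. By density, $\mathfrak h$ contains some element $d+\eta$.

By Lemmas 2.1(ii) and 2.2(i), we may therefore assume that $\mathfrak g=\mathfrak g(B)$ and $d\in\mathfrak h$. The centraliser of $d$ is $\mathbb Rc\oplus\mathfrak k^B\oplus\mathbb Rd$. Hence $\mathfrak h=\mathbb Rc\oplus\mathfrak t\oplus\mathbb Rd$, with $\mathfrak t$ maximal abelian in $\mathfrak k^B$. By (3), it suffices to show that $B$ is pure point.

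The loop component of an eigenvector of $\operatorname{ad}d$ has the form $e^{\lambda t}x$, with $\pi_B^{-1}x=e^\lambda x$. Here $\pi_B$ is extended complex linearly to $\mathfrak k_{\mathbb C}$. Evaluating at $0$, we see that the eigenvectors of $\pi_B$ span a dense subspace of $\mathfrak k_{\mathbb C}$.

View $\mathfrak k_{\mathbb C}=\mathfrak k+i\mathfrak k$ as a space of Hilbert–Schmidt operators on $V$, and let $T=T_B$. Each eigenvector $x$ satisfies $TxT^{-1}=zx$ with $|z|=1$. So the compact operator $xx^*$ commutes with $T$. The closure of the range of $x$ is the sum of the finite-dimensional eigenspaces of $xx^*$ for nonzero eigenvalues, and is therefore orthogonal to $V_c$. By density, every element of $\mathfrak k_{\mathbb C}$ has range orthogonal to $V_c$. These ranges span $V$, so $V_c=0$.

(1) Lemma 4.2, Theorem B(1) and (4.2) give (a)⇔(c). Part (2) gives (b)⇒(a). If (a) holds, Theorem B(1) provides a strong isomorphism, and the preimage of $\mathfrak h_J$ gives (b). ∎

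## 5. The relation ≈: proofs of Theorems B(2) and B(3)

For a twist $A$, put
$$E(A)=\{\vartheta\in X:e^{i\vartheta}\in\operatorname{spec}_{\rm ess}T\},\qquad O(A)=\{s\in S\setminus E(A):\dim\ker(T-e^{is})\text{ is odd}\}.$$
For $A=N(\theta,Q)$, these sets are $E(\theta)$ and $Q\setminus E(\theta)$.

**Lemma 5.1.** *If $A\approx B$, then $E(A)=E(B)$ and $O(A)=O(B)$.*

*Proof.* Let $u_\tau$ be a path in $G$ starting at $1$, and let $T_\tau,C_\tau$ be attached to $Au_\tau$. The path $T_\tau$ is norm continuous and $T_\tau-T$ is compact. So the essential spectrum is constant.

Fix $s\in S\setminus E(A)$ and a parameter $\tau_0$. Choose a closed arc centred at $e^{is}=\pm1$ that contains no other point of $\operatorname{spec}T_{\tau_0}$. For $\tau$ near $\tau_0$, the spectral subspace of $T_\tau$ for this arc has constant finite dimension. The operator $C_\tau$ interchanges the eigenspaces for $\lambda$ and $\bar\lambda$. Hence the parity of $\dim\ker(T_\tau-e^{is})$ is locally constant in $\tau$, and so constant. ∎

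The next lemma follows from Révész's infinite version of Birkhoff's theorem [R]. We include a proof.

**Lemma 5.2.** *Let $(q_{jk})$ be a nonnegative $J\times J'$ matrix with all row and column sums equal to $1$, and let $c_{jk}\ge0$. Then some bijection $w:J\to J'$ satisfies*
$$\sum_jc_{j,w(j)}\le\sum_{j,k}q_{jk}c_{jk}.$$

*Proof.* The bipartite graph with edges $\{(j,k):q_{jk}>0\}$ has countable components. Treating them separately, we may assume that $J$ and $J'$ are countable.

Let $\Omega$ be the compact metrisable space of $0$–$1$ matrices with at most one $1$ in each row and each column. Every finite submatrix of $q$ is doubly substochastic. By Birkhoff's theorem it is a convex combination of partial permutation matrices, so it is the mean of a probability measure on $\Omega$. Exhaust $J\times J'$ by finite rectangles and take a weak limit point $\mu$ of these measures. Then $\int\omega_{jk}\,d\mu(\omega)=q_{jk}$ for all $j,k$.

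Each row or column sum of $\omega$ is at most $1$ and has mean $1$. So $\omega$ is almost surely the matrix of a bijection. By Tonelli's theorem, the mean of $\sum\omega_{jk}c_{jk}$ is $\sum q_{jk}c_{jk}$. Some bijection therefore has cost at most this mean. ∎

**Proof of Theorem B(2).** The first assertion is Lemma 4.2.

*Sufficiency.* If $\theta\sim\theta'$, then after reindexing,
$$N(\theta',Q)=N(\theta,Q)e^x\quad\text{for some }x\in\mathfrak t_J.\tag{5.1}$$

Next let $s\in S\cap E(\theta)$. Choose distinct indices $j_1,j_2,\dots$ with $\sum_n|\theta_{j_n}-s|^2<\infty$. By (5.1), we may replace all these angles by $s$. The resulting model contains infinitely many copies of $h(s)$, so adding or removing one copy does not change its unitary equivalence class. Hence the $\approx$-class of $N(\theta,Q)$ does not depend on whether $s\in Q$. This proves sufficiency.

*Necessity.* Lemma 5.1 gives $E(\theta)=E(\theta')$ and $Q\setminus E(\theta)=Q'\setminus E(\theta')$. By the preceding paragraph we may assume $Q=Q'$. There is a unitary $W:V\to V'$ such that $WT-T'W$ is Hilbert–Schmidt.

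Let $P_\alpha$ ($\alpha\in J\sqcup Q$) and $P'_\beta$ ($\beta\in J'\sqcup Q$) be the projections of $V$ and $V'$ onto the summands. Half blocks have rank $1$. Blocks have rank $m$, where $m=1$ in kind $\mathbb C$ and $m=2$ otherwise. Put
$$p_{\alpha\beta}=\|P'_\beta WP_\alpha\|_2^2.$$
The row and column sums of $p$ are the corresponding ranks.

Any eigenvalue of $T$ on block $j$ is at distance at least $\frac2\pi\operatorname{dist}(\theta_j,\theta'_k)$ from any eigenvalue of $T'$ on block $k$. Computing in eigenbases gives
$$\sum_{j\in J,\,k\in J'}p_{jk}\operatorname{dist}(\theta_j,\theta'_k)^2\le\frac{\pi^2}4\|WT-T'W\|_2^2<\infty.$$

To remove the half blocks, put $r_j=\sum_{s\in Q}p_{js}$ and $r'_k=\sum_{s\in Q}p_{sk}$. Then
$$\sum_jr_j=\sum_kr'_k=|Q|-\sum_{s,s'\in Q}p_{ss'}=:\rho\le2.$$
Set $q_{jk}=\frac1m(p_{jk}+r_jr'_k/\rho)$, omitting the second term if $\rho=0$. All row and column sums of $q$ equal $1$. The added terms have total mass at most $2$, so $\sum q_{jk}\operatorname{dist}(\theta_j,\theta'_k)^2<\infty$. Lemma 5.2 now gives $\theta\sim\theta'$. ∎

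**Lemma 5.3.** *Let $A_0,A_1$ be twists of the same kind on separable spaces, the first of infinite dimension. If $\operatorname{spec}T_{A_1}\subset\operatorname{spec}_{\rm ess}T_{A_0}$, then $A_0\oplus A_1\approx A_0$.*

*Proof.* Put $E=E(A_0)$. By Lemma 4.2, we may assume that $A_0=N(\theta,Q)$ and that $A_1u=N_1:=N(\theta^1,Q^1)$ for some $u\in G$. Lemma 5.1 gives $Q^1\subset E$.

Let $e_j$ be a unit eigenvector of $T_{N_1}$ in block $j$, with eigenvalue $e^{i\theta^1_j}$. Then
$$\operatorname{dist}(e^{i\theta^1_j},\operatorname{spec}T_{A_1})\le\|(T_{A_1}-T_{N_1})e_j\|,$$
and the right side is square summable. By (5.1), we may therefore move all the $\theta^1_j$ into $E$.

Let $F\subset E$ be the countable set consisting of these angles and the elements of $Q^1$. Choose disjoint infinite sets $J_s\subset J$, for $s\in F$, with
$$\sum_{s\in F}\sum_{j\in J_s}\operatorname{dist}(\theta_j,s)^2<\infty.$$
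Replace $\theta_j$ by $s$ for $j\in J_s$. The new model is $\approx A_0$ and contains infinitely many copies of every summand of $N_1$. Adding $N_1$ to it does not change its unitary equivalence class. ∎

**Proof of Theorem B(3).** The operator $T$ has only countably many isolated eigenvalues of finite multiplicity. Take their eigenspaces, together with an orthonormal sequence of approximate eigenvectors for each point of a countable dense subset of $\operatorname{spec}_{\rm ess}T$. The reducing subspace generated by these vectors is separable and gives a core.

Let the cores $A_0,B_0$ act on $H_0,H_0'$. By Lemma 5.3,
$$A|_{H_1}\approx A_0\quad\text{for every separable reducing subspace }H_1\supset H_0,\tag{5.2}$$
and likewise for $B$.

Suppose $A\approx B$. After identifying the spaces, $A=Be^{x_1}\cdots e^{x_n}$ with $x_i\in\mathfrak k$. Choose a separable subspace $H_1$ that reduces $B$ and contains $H_0$, $H_0'$ and the ranges of the $x_i$. Then $A=B$ on $H_1^\perp$, and $A|_{H_1}\approx B|_{H_1}$. By (5.2), $A_0\approx B_0$.

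Conversely, suppose that $A_0\approx B_0$, and that $A=A_1\oplus R$ and $B=B_1\oplus R$ with $A_1,B_1$ acting on separable spaces. Move a sufficiently large separable summand of $R$ into both $A_1$ and $B_1$, so that their spaces contain $H_0$ and $H_0'$ respectively. Then $A_1\approx A_0\approx B_0\approx B_1$ by (5.2). Hence $A\approx B$. ∎

## 6. Cartan subalgebras and examples

**Proof of Theorem C.** (1) Write $N=N(\theta,Q)$ and $N'=N(\theta',Q')$.

Suppose $\gamma\theta\sim\theta'$ and $\gamma Q=Q'$. The strong isomorphisms implementing $\gamma$ and reindexing preserve the Cartan subalgebras. By (5.1), we may therefore assume $N'=Ne^x$ with $x\in\mathfrak t_J$. The isomorphisms $\mathfrak g(N)\cong\mathfrak g(N,-x)\cong\mathfrak g(Ne^x)$ of Lemma 2.1 both preserve $\mathfrak h_J$.

Conversely, apply Proposition 3.2 to an isomorphism of the pairs. Then $\eta\in\mathfrak t_{J'}$ and $\pi_W(\mathfrak t_J)=\mathfrak t_{J'}$, and (3.1) becomes
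$$zWN^\epsilon W^{-1}=N'e^{-\epsilon\eta}.$$
Let $\gamma$ be as in Lemma 4.3. Theorem B(2) gives $\gamma\theta\sim\theta'$.

The common kernel of $\mathfrak t_J$ is the sum of the half blocks. The operator $W$ maps it onto the common kernel of $\mathfrak t_{J'}$, on which $e^{-\epsilon\eta}=1$. Comparing the dimensions of these kernels, and in kind $\mathbb R$ the eigenvalues on them, gives $\gamma Q=Q'$.

(2) Put $E=E(\theta)$. Consider the pairs formed by $\mathfrak g(N(\theta,Q))$ and a splitting Cartan subalgebra. By Theorem A(2), (4.2), Theorem B and part (1), these are up to isomorphism exactly the pairs
$$(\mathfrak g(N(\theta,Q_1)),\mathfrak h_J)\qquad\text{with }Q_1\setminus E=Q\setminus E.$$
There are $2^{|E\cap S|}$ such sets $Q_1$.

By (1), two distinct sets $Q_1,Q_2$ give isomorphic pairs exactly when $Q_2=\gamma Q_1$ for some $\gamma$ with $\gamma\theta\sim\theta$. This forces kind $\mathbb R$, with $\gamma$ the flip and $\{Q_1,Q_2\}=\{\{0\},\{\pi\}\}$. Both of these sets occur exactly when $0,\pi\in E$. ∎

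All four numbers in Theorem C(2) occur. In kind $\mathbb R$, let $\theta$ take each value in a finite set $E$ countably infinitely often. The choices $E=\{1\}$, $\{0\}$, $\{0,\pi\}$ and $\{0,1,\pi\}$ give $1$, $2$, $3$ and $4$ classes. In the third example, a single Lie algebra has root systems of all three types $D_J^{(1)}$, $B_J^{(1)}$ and $B_J^{(2)}$. In the fourth, two non-conjugate Cartan subalgebras both have type $B_J^{(1)}$.

**Corollary 6.1.**

1. *For each infinite set $J$, the seven unslanted standard affinisations form exactly six isomorphism classes. The only coincidence is between $B_J^{(1)}$ and $D_J^{(1)}$.*
2. *For finite-order twists $A$ on separable spaces, the kind and the $\Gamma$-orbit of the pair of finite sets $(E(A),O(A))$ form a complete isomorphism invariant of $\mathfrak g(A)$.*
3. *For countably infinite $J$, each of the seven types contains continuum many pairwise non-isomorphic slanted standard affinisations.*

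*Proof.* (1) The kind is an invariant. In kind $\mathbb R$, up to the flip, the pair $(E,O)$ is $(\{0\},\emptyset)$ for $B_J^{(1)}$ and $D_J^{(1)}$, and $(\{0\},\{\pi\})$ for $B_J^{(2)}$. In kind $\overline{\mathbb C}$, the group $\Gamma$ is trivial, and $E$ is $\{\pi\}$ for $C_J^{(2)}$ and $\{0\}$ for $BC_J^{(2)}$. Apply Theorem B.

(2) By Lemma 4.1, $A$ is unitarily equivalent to a model whose angles take finitely many values. Two countable families of this sort are $\sim$-equivalent exactly when the same values occur infinitely often in both. Apply Theorem B.

(3) For $0<\delta<1$, let $\theta$ take each of the two values $1$ and $1+\delta$ infinitely often. The diameter $\delta$ of $E(\theta)$ is an isomorphism invariant by Theorem B. By (4.2), each choice of $Q$ gives a slanted standard affinisation of the corresponding type. ∎
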